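\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cg}{\operatorname{cov.gon}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sS}{\mathbb S}
\newcommand{\im}{\mathbf i}
\newcommand{\free}{\mathop{\ast}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{Birational diffeomorphisms in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

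\begin{document}

\begin{abstract}
For every $n\ge 3$, the groups of birational diffeomorphisms of $\sS^n$ and
$\p^n(\R)$ retract onto a free product of continuum many groups of order two.
They are not generated, even normally, by maps of bounded degree together with
twisting maps along conic fibrations of bounded degree. We also show that the
rational models of the $3$-torus have moduli of unbounded dimension.
\end{abstract}

\maketitle

\begin{quote}\small
\textit{MSC 2020:} 14E07, 14P25, 14E30
\par\medskip\noindent
\textit{Keywords:} real rational variety, birational diffeomorphism,
Cremona group, conic bundle, Sarkisov link, intermediate Jacobian
\end{quote}

\section{Introduction}
\subsection{On the groups $\Aut(X(\R))$}
The Noether--Castelnuovo theorem has analogues for real loci. Let $X$ be a smooth
real projective variety. A birational map is a \emph{birational diffeomorphism} if
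neither it nor its inverse has a real point of indeterminacy. Those from $X$ to
itself form a group $\Aut(X(\R))$. Write $Q_{n+1,1}\subset\p^{n+1}$ for the quadric
whose real locus is the unit sphere $\sS^n$.

Ronga and Vust \cite{RV} proved that $\Aut(\p^2(\R))$ is generated by maps of degree
at most $5$. Koll\'ar and Mangolte \cite{KM} proved that $\Aut(Q_{3,1}(\R))$ is
generated by maps of degree at most $3$. Blanc and Mangolte \cite{BM} recovered both
results from the Sarkisov program and treated the torus. These groups depend only on
the topology, because two real rational surfaces with diffeomorphic real loci are
birationally diffeomorphic (Biswas--Huisman \cite{BH}).

This note shows that the generation theorems for the sphere and the projective plane
fail in every higher dimension, and that uniqueness fails in dimension three.

The examples of Hudson and Pan \cite{Pan} already suggest that maps of bounded degree
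cannot suffice. These examples preserve a fixed fibration by lines, so the natural
attempt is to add such maps to the generators.

We call \emph{conic fibration} on an $n$-fold $X$ a dominant rational map
$\pi\colon X\dasharrow\p^{n-1}$ whose generic fibre is birational to a smooth conic.
A \emph{twisting map} of $\pi$ is an element $\varphi\in\Aut(X(\R))$ with
$\pi\varphi=\pi$. Linear projections of the sphere give the twisting maps of
\cite{HM,KM,BM}. For $X=\p^n$ or $Q_{n+1,1}$, let
$$N_d(X)\subset\Aut(X(\R))$$
be the normal subgroup generated by the elements of degree at most $d$ and by all
twisting maps, of any degree, of conic fibrations of degree at most $d$. Here a
rational map has degree at most $d$ if it can be given by forms of degree at most $d$.

Fix a set $J$ having the cardinality of $\R$, and put $F=\free_{j\in J}\Z/2\Z$.

\begin{thm}\label{ThmSphere}
Let $n\ge3$, $d\ge1$, $X=Q_{n+1,1}$, and let $S\subset\Aut(X(\R))$ have cardinality
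smaller than that of $\R$. There are involutions $\sigma_j\in\Aut(X(\R))$, $j\in J$,
and a homomorphism
$$\Aut(X(\R))\longrightarrow F$$
which sends each $\sigma_j$ to the $j$-th generator and is trivial on $N_d(X)\cup S$.
\end{thm}

\begin{thm}\label{ThmProj}
The same statement holds for $X=\p^n$, $n\ge3$.
\end{thm}

The $\sigma_j$ define a section of the homomorphism, so we obtain the following.

\begin{cor}
Let $n\ge3$, and let $X=\p^n$ or $Q_{n+1,1}$. Then $\Aut(X(\R))$ is the increasing
union of the normal subgroups $N_d(X)$, all of uncountable index. It retracts onto
$F$, and every group generated by at most continuum many involutions is one of its
quotients.
\end{cor}

The main input is the homomorphism constructed by Blanc, Lamy and Zimmermann
\cite[Theorem~D]{BLZ}. They used it to map the full Cremona group onto a free product
of groups of order two, by means of involutions of inequivalent conic bundles, and we
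follow that strategy. We add two things. First, we construct such involutions with no
real base-point on the standard sphere and projective space. Second, we use the action
of $\Aut(\C)$ to put all maps of bounded degree in the kernel. In dimension two, large
abelian quotients were found by Zimmermann \cite{Zim}.

For the torus, our result concerns uniqueness.

\begin{thm}\label{ThmTorus}
Let $g\ge3$ be odd, and let $C$ be a real hyperelliptic curve $y^2=\delta(t)$, where
$\delta$ is square-free of degree $2g+2$ and positive on $\R$. One can attach to $C$ a
smooth projective threefold $X_C$, rational over $\R$, with $X_C(\R)$ diffeomorphic to
$\sS^1\times\sS^1\times\sS^1$. Two such threefolds $X_C$ and $X_{C'}$ are birationally
diffeomorphic if and only if $C\cong C'$ over $\R$.
\end{thm}

These curves depend on $2g-1$ parameters. Thus the $2$-torus has one rational model,
whereas the models of the $3$-torus have moduli of unbounded dimension. The proof
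adapts the method of Clemens and Griffiths \cite{CG}, in its real form due to Benoist
and Wittenberg \cite{BW}. Jacobians are used in a similar way by Lin and Shinder
\cite{LS} to compare the centres of a factorisation.

We do not decide whether Theorem~\ref{ThmSphere} has an analogue for tori, nor whether
Theorem~\ref{ThmTorus} has one for $\sS^3$. The results are algebraic and give no
obstruction to the approximation of diffeomorphisms studied in \cite{KM}.

Section~\ref{Sec:Mori} contains the tools from Mori theory.
Theorems~\ref{ThmSphere}, \ref{ThmProj} and~\ref{ThmTorus} are proved in
Sections~\ref{Sec:Sphere}, \ref{Sec:Proj} and~\ref{Sec:Torus}.

\section{Conic bundles and the Sarkisov program}\label{Sec:Mori}

In this section varieties are complex and $n\ge3$. Mori fibre spaces are projective,
$\Q$-factorial and terminal. A \emph{conic bundle} $Y/B$ is a Mori fibre space of
relative dimension one. By \cite{HMcK}, a birational map between Mori fibre spaces is a
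composition of Sarkisov links and isomorphisms of Mori fibre spaces. We also use the
relative form of this theorem: if the given spaces and map lie over a projective base,
the links can be chosen over this base (see also \cite{BLZ}).

\begin{defn}
Two conic bundles are \emph{equivalent} if some birational map between them induces a
birational map of the bases. A \emph{marked conic bundle} is a conic bundle $Y/B$
together with a prime divisor $\Gamma\subset B$ not contained in the discriminant. An
equivalence of marked conic bundles must also induce a birational map of the markings.

The \emph{covering gonality} $\cg(\Gamma)$ is the least gonality of an irreducible curve
through a general point of $\Gamma$. It is a birational invariant, equal to $1$ exactly
when $\Gamma$ is uniruled.
\end{defn}

A link of type II between two conic bundles over $B$ extracts one divisor and contracts
another. Both lie over the same prime divisor of $B$, the \emph{marking} of the link
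\cite[\S3]{BLZ}.

For a class $\mathcal C$ of conic bundles birational to $\p^n$, let $V_{\mathcal C}$ be
the $\Z/2\Z$-vector space whose basis is the set of classes of marked conic bundles
with underlying class $\mathcal C$.

\begin{thm}[{\cite[Theorem~D]{BLZ}}]\label{ThmBLZ}
There are an integer $g_0\ge2$ and a homomorphism $\theta$ from the groupoid of
birational maps between rational Mori fibre spaces of dimension $n$ to
$\free_{\mathcal C}V_{\mathcal C}$ with the following property. A link of type
$\mathrm{II}$ between conic bundles whose marking has covering gonality greater than
$g_0$ is sent to the basis vector of its marked conic bundle. All other links, and all
isomorphisms of Mori fibre spaces, are sent to the identity.
\end{thm}

The group $\Aut(\C)$ acts on varieties by base change, and hence on the classes
$\mathcal C$. For a subfield $k\subset\C$, we say that a class is \emph{$k$-invariant}
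if $\Aut(\C/k)$ fixes it. In the rest of this section, $X$ is the complexification of
$Q_{n+1,1}$. It is a Mori fibre space over a point, defined over $\Q$.

\begin{lem}\label{Lem:Galois}
If $\varphi\in\Bir(X)$ is defined over $k$, every letter in the reduced word
$\theta(\varphi)$ belongs to a factor $V_{\mathcal C}$ with $\mathcal C$ being
$k$-invariant.
\end{lem}
\begin{proof}
Base change by $\tau\in\Aut(\C)$ preserves links, their types, their markings and
covering gonality. Hence $\theta(\varphi^\tau)=\theta(\varphi)^\tau$, since this holds
on generators of the groupoid. If $\tau$ fixes $k$, it therefore fixes
$\theta(\varphi)$. By uniqueness of reduced words, it fixes each letter.
\end{proof}

Let $\pi\colon X\dasharrow\p^{n-1}$ be a conic fibration. Resolving $\pi$ and running
the minimal model program over $\p^{n-1}$ gives a conic bundle $Y/B$, with
$B\to\p^{n-1}$ birational. We denote its class by $\mathcal C(\pi)$. This class is
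$k$-invariant if $\pi$ is defined over $k$.

For a variety $\Gamma$, let $\lambda_\Gamma\colon V_{\mathcal C(\pi)}\to\Z/2\Z$ be the
sum of the coordinates whose marking is birational to $\Gamma$.

Let $D\subset\p^{n-1}$ be a prime divisor. We call $D$ \emph{good} if the generic conic
of $\pi$ has a smooth proper model over the discrete valuation ring
$R_D=\mathcal O_{\p^{n-1},D}$. The conic then splits over the fraction field of the
strict henselisation of $R_D$. An automorphism $\varphi$ of the conic thus gives an
element of $\PGL_2$ of that field, unique up to conjugation. We let
$\nu_D(\varphi)\in\Z/2\Z$ be the parity of the valuation of its determinant.

\begin{lem}\label{Lem:Parity}
Let $\varphi\in\Bir(X)$ satisfy $\pi\varphi=\pi$. Then $\theta(\varphi)$ is conjugate to
an element $x\in V_{\mathcal C(\pi)}$. Suppose moreover that $\cg(\Gamma)>g_0$, and that
every prime divisor $D\subset\p^{n-1}$ birational to $\Gamma$ is good. Then
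$$\lambda_\Gamma(x)=\sum_{D\text{ birational to }\Gamma}\nu_D(\varphi).$$
\end{lem}
\begin{proof}
Conjugate $\varphi$ to a birational self-map of $Y$, and let $x$ be its image under
$\theta$. Factor this self-map into links over $\p^{n-1}$. The generic fibre over
$\p^{n-1}$ is a conic, so every intermediate space is a conic bundle $Y_i/B_i$ of class
$\mathcal C(\pi)$, with $B_i\to\p^{n-1}$ birational. This gives the first assertion.

The value $\lambda_\Gamma(x)$ counts, modulo $2$, the links of type II whose marking is
birational to $\Gamma$. Such a marking is not uniruled. Exceptional divisors over a
smooth variety are ruled, so the marking is the strict transform of a prime divisor
$D\subset\p^{n-1}$. We fix $D$ birational to $\Gamma$ and count the links marked by it.

Localise the factorisation over $R_D$. Terminal varieties are smooth in codimension two,
so all the varieties involved become regular proper surfaces over $R_D$. Isomorphisms in
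codimension one become isomorphisms.

Each $Y_i$ becomes a regular conic over $R_D$. Its special fibre is irreducible, because
$Y_i/B_i$ is $\Q$-factorial of relative Picard rank one. This fibre is therefore smooth
or a pair of conjugate lines. In the second case the Brauer class of the generic conic
would be ramified along $D$, which is impossible since $D$ is good. So every $Y_i$ is
smooth over $R_D$.

A link of type I, III or IV involves at most one divisorial contraction. Over $R_D$ it
is an isomorphism, since both of its ends have an irreducible special fibre. A link of
type II is an isomorphism over $R_D$ unless its marking is $D$. In that case it blows up
a closed point and contracts the strict transform of the special fibre. This transform
must be a $(-1)$-curve, so the point has degree one and the link is an elementary
transformation.

Over the strict henselisation, identify each $Y_i$ with $\p^1$. Isomorphisms are then
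represented by matrices whose determinant is a unit. Elementary transformations are
represented by matrices whose determinant has valuation one. The number of links marked
by $D$ is thus congruent to $\nu_D(\varphi)$ modulo $2$.
\end{proof}

\begin{lem}\label{Lem:Reflection}
Suppose that the generic conic of $\pi$ is $q=0$, where $q$ is a ternary quadratic form
over $R_D$ with invertible discriminant. Let $\varphi$ be induced by the $q$-orthogonal
reflection along a vector $c$ with $q(c)\ne0$. Then $D$ is good, and $\nu_D(\varphi)$ is
the parity of the order of $q(c)$ along $D$.
\end{lem}
\begin{proof}
The equation $q=0$ defines a smooth model. Over the strict henselisation, $q$ is
isometric to the determinant on $2\times2$ matrices of trace zero. Conjugation by the
matrix $c$ fixes $c$ and is $-1$ on $c^\perp$, so it acts on the conic as the reflection
does. Hence $\varphi$ is the class of $c$ in $\PGL_2$, and $\det c=q(c)$.
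\end{proof}

\section{Quotients of the group $\Aut(Q_{n+1,1}(\R))$}\label{Sec:Sphere}

We first describe the conic fibrations and involutions that we use. The sphere is swept
out by spheres of dimension two, and we cut these into circles around an axis that
varies from one sphere to the next.

\begin{example}\label{Exa:Fibration}
Write $\sS^n$ as the set of $(p,b)\in\R^3\times\R^{n-2}$ such that
$$p_1^2+p_2^2+p_3^2=\rho(b),\qquad \rho(b)=1-b_1^2-\dots-b_{n-2}^2.$$
Let $m\ge n$, and let $\alpha=(\alpha_1,\alpha_2)$ be a pair of real polynomials of
degree $m$ in $b$. We always assume that its
$$r_m=2\binom{m+n-2}{n-2}$$
coefficients are algebraically independent over $\Q$. Put $A=\alpha_1^2+\alpha_2^2$ and
$$\pi_\alpha(p,b)=(b,s)\in\A^{n-1},\qquad s=\alpha_1p_1+\alpha_2p_2 .$$
Let $u=-\alpha_2p_1+\alpha_1p_2$ and $v=p_3$. Since $s^2+u^2=A(p_1^2+p_2^2)$, the
generic fibre of $\pi_\alpha$ is the affine part $w=1$ of the conic $q=0$, where
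\begin{equation}\label{Eq:Conic}
q=u^2+Av^2-(A\rho-s^2)w^2 .
\end{equation}
Thus $\pi_\alpha$ is a conic fibration.
\end{example}

\begin{example}\label{Exa:Involution}
Let $\gamma_1,\gamma_2\in\R[b,s]$, with $\gamma_2$ positive on the compact set
$\pi_\alpha(\sS^n)$. Set
$$c=(-\gamma_1\alpha_2,\ \gamma_1\alpha_1,\ \gamma_2),\qquad
P=\langle c,c\rangle=A\gamma_1^2+\gamma_2^2 .$$
We view $c$ and $P$ as functions on $\sS^n$ through $\pi_\alpha$. As $P$ is positive
there, the formula
$$\sigma_{\alpha,\gamma}(p,b)=\Bigl(p-2\,\frac{\langle p,c\rangle}{P}\,c,\ b\Bigr)$$
defines a regular map $\sS^n\to\sS^n$. The vector $c$ is orthogonal to
$(\alpha_1,\alpha_2,0)$, so this map preserves $b$ and $s$, and hence $c$. It is
therefore an involution in $\Aut(Q_{n+1,1}(\R))$, and a twisting map of $\pi_\alpha$.

On the conic \eqref{Eq:Conic}, it is the reflection along
$(u,v,w)=(A\gamma_1,\gamma_2,0)$. The value of $q$ at this vector is $AP$.
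\end{example}

The next lemma shows that the class $\mathcal C(\pi_\alpha)$ remembers all but a bounded
number of the parameters of $\alpha$.

\begin{lem}\label{Lem:Moduli}
Let $k\subset\C$ be a subfield of cardinality smaller than that of $\R$, and let
$k(\alpha)$ be generated over $k$ by the coefficients of $\alpha$. If
$\mathcal C(\pi_\alpha)$ is $k$-invariant, then $\trdeg(k(\alpha)/k)\le n^2$.
\end{lem}
\begin{proof}
Let $\Delta_\alpha\subset\A^{n-1}_\C$ be the hypersurface $s^2=A\rho$. It is birational
to the double cover $f\colon\overline\Delta\to\p^{n-2}$ branched along the divisor
$$B_\alpha\colon\quad(\alpha_1+\im\alpha_2)(\alpha_1-\im\alpha_2)\rho=0$$
of degree $2m+2$. By the choice of $\alpha$, this divisor is reduced with simple normal
crossings. So $\overline\Delta$ is Gorenstein and klt, hence canonical. We have
$$K_{\overline\Delta}=f^*\mathcal O(m+2-n),\qquad
f_*\mathcal O(K_{\overline\Delta})=\mathcal O(m+2-n)\oplus\mathcal O(1-n).$$
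The canonical map is therefore $f$ followed by a Veronese embedding. Consequently
$\Delta_\alpha$ is not uniruled, and its birational class determines $B_\alpha$ up to
$\PGL_{n-1}(\C)$.

We claim that $\mathcal C(\pi_\alpha)$ determines the birational class of
$\Delta_\alpha$. Consider the divisorial valuations of $\C(b,s)$ at which the Brauer
class of \eqref{Eq:Conic} is ramified and whose residue field is not uniruled. Their
residue fields are invariants of $\mathcal C(\pi_\alpha)$.

Divisors exceptional over $\p^{n-1}$ are ruled. So are the hyperplane at infinity and
the components of $A=0$, which are cylinders in the direction of $s$. Along any other
divisor except $\Delta_\alpha$, the form $q$ is non-degenerate. Along $\Delta_\alpha$
the residue of the Brauer class is $-A$. This is not a square in
$\C(b)(\sqrt{A\rho})$, because neither $A$ nor $\rho$ is a square in $\C(b)$. So
$\Delta_\alpha$ gives the only such valuation, and the claim follows.

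The same reasoning applies to each conjugate $\alpha^\tau$, $\tau\in\Aut(\C/k)$. If
$\mathcal C(\pi_\alpha)$ is $k$-invariant, all the divisors $B_{\alpha^\tau}$ are thus
projectively equivalent to $B_\alpha$. A branch divisor determines the two polynomials
$\alpha_1\pm\im\alpha_2$ up to two scalars and finitely many choices. Hence the
$\alpha^\tau$ lie in an algebraic set of dimension at most
$$\dim\PGL_{n-1}+2\le n^2.$$
Since $\C$ has infinite transcendence degree over $k$, the $\alpha^\tau$ are Zariski
dense in the smallest $k$-variety containing $\alpha$. This variety has dimension
$\trdeg(k(\alpha)/k)$.
\end{proof}

\begin{lem}\label{Lem:Nontrivial}
For each $\alpha$, one can choose $\gamma_1,\gamma_2\in\Q[b,s]$ in
Example~$\ref{Exa:Involution}$ so that $\theta(\sigma_{\alpha,\gamma})$ is conjugate to
a non-zero element of $V_{\mathcal C(\pi_\alpha)}$.
\end{lem}
\begin{proof}
Let $t^2=-A$. Choose a smooth projective model $W$ of the field $\C(b,s,t)$ on which
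$(b,s)$ and $t$ define morphisms $h\colon W\to\p^{n-1}$ and $W\to\p^1$. Let $H$ and $L$
be the pull-backs of the hyperplane and of the point at infinity. As $H$ is big, there
is an integer $e_0\ge0$ such that $K_W+L+e_0H$ is linearly equivalent to an effective
divisor $E$. Put $e=e_0+g_0$.

The functions $\gamma_2-t\gamma_1$, with $\deg\gamma_i\le e$, define a base-point-free
subsystem of $|eH+L|$. The associated morphism is birational onto its image, and
$\dim W\ge2$. By Bertini's theorem, a general member $\widetilde\Gamma$ is smooth and
irreducible. It is contained neither in $E$ nor in $\gamma_1=0$. On it we have
$t=\gamma_2/\gamma_1$, so $h$ maps $\widetilde\Gamma$ birationally onto a prime divisor
$\Gamma\subset\p^{n-1}$.

The polynomial $P$ is the norm of $\gamma_2-t\gamma_1$. The poles of this function lie
over the hyperplane at infinity, since $t$ is integral over $\C[b,s]$. The divisor of
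$P$ on $\A^{n-1}$ is therefore $\Gamma$, with multiplicity one.

By adjunction, $K_{\widetilde\Gamma}\sim(E+g_0H)|_{\widetilde\Gamma}$. So every
subscheme of length $g_0+1$ of some dense open subset of $\widetilde\Gamma$ imposes
independent conditions on the canonical system. By \cite[Theorem~1.10]{BDELU}, this
property implies $\cg(\Gamma)\ge g_0+2$.

Positivity of $\gamma_2$ on $\pi_\alpha(\sS^n)$ defines a non-empty Euclidean open set
of real pairs $(\gamma_1,\gamma_2)$. Its rational points are Zariski dense, so one of
them is general in the above sense. We take this pair.

The hyperplane at infinity, the components of $A=0$ and $\Delta_\alpha$ have covering
gonality at most $2$, so none of them is birational to $\Gamma$. Hence $q$ is
non-degenerate along every prime divisor $D$ birational to $\Gamma$. By
Lemma~\ref{Lem:Reflection}, $\nu_D(\sigma_{\alpha,\gamma})$ is the parity of the order
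of $AP$ along $D$. It is $1$ for $D=\Gamma$ and $0$ otherwise. The element $x$ of
Lemma~\ref{Lem:Parity} thus satisfies $\lambda_\Gamma(x)=1$.
\end{proof}

\begin{prop}\label{Prop:Main}
Let $N\ge0$, and let $k_0\subset\R$ be a subfield of cardinality smaller than that of
$\R$. Call a subfield of $\C$ \emph{small} if it is contained in $k_0$ or has
transcendence degree at most $N$ over $\Q$. There are involutions $\sigma_j$, $j\in J$,
as in Example~$\ref{Exa:Involution}$, and a homomorphism
$\Phi\colon\Bir_\C(Q_{n+1,1})\to F$ such that:
\begin{enumerate}
\item $\Phi(\sigma_j)$ is the $j$-th generator;
\item $\Phi(\varphi)=1$ if $\varphi$ is defined over a small field;
\item $\Phi(\varphi)=1$ if $\pi\varphi=\pi$ for some conic fibration $\pi$ defined over
a small field.
\end{enumerate}
\end{prop}
\begin{proof}
Since $n\ge3$, we can choose $m\ge n$ with $r_m>N+n^2$. The transcendence degree of $\R$
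over $k_0$ is the cardinality of $J$. We can thus choose pairs $\alpha_j$, $j\in J$, of
degree $m$, whose coefficients are all together algebraically independent over $k_0$.
Put $k_j=\Q(\alpha_j)$ and $\mathcal C_j=\mathcal C(\pi_{\alpha_j})$.

The class $\mathcal C_j$ is $k_j$-invariant. By Lemma~\ref{Lem:Moduli}, it is not
$k$-invariant when $k$ is small, nor when $k=k_i$ with $i\ne j$. In particular, the
$\mathcal C_j$ are pairwise distinct.

Lemma~\ref{Lem:Nontrivial} gives an involution $\sigma_j$ defined over $k_j$, such that
$\theta(\sigma_j)$ is conjugate to a non-zero $x_j\in V_{\mathcal C_j}$. Map
$V_{\mathcal C_j}$ to the $j$-th factor of $F$ by a linear form that is non-zero on
$x_j$, and map all the other $V_{\mathcal C}$ to the identity. Let $\Phi$ be the
composition of $\theta$ with the resulting homomorphism
$\free_{\mathcal C}V_{\mathcal C}\to F$.

Assertion (2) follows from Lemma~\ref{Lem:Galois}. Assertion (3) follows from
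Lemma~\ref{Lem:Parity}, as $\mathcal C(\pi)$ is none of the $\mathcal C_j$.

By Lemma~\ref{Lem:Galois}, the reduced word $\theta(\sigma_j)$ has no letter in
$V_{\mathcal C_i}$ for $i\ne j$. So $\Phi(\sigma_j)$ lies in the $j$-th factor of $F$.
It is also conjugate to the generator of that factor, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmSphere}$]
Let $k_0$ be generated by the coefficients of real formulas for the elements of $S$. Let
$N$ bound the number of coefficients needed to write a self-map or a conic fibration of
degree at most $d$. Restrict the homomorphism of Proposition~\ref{Prop:Main} to
$\Aut(Q_{n+1,1}(\R))$, which contains the $\sigma_j$. By (2) and (3), its kernel
contains $S$ and the normal generators of $N_d(X)$.
\end{proof}

\section{Quotients of the group $\Aut(\p^n(\R))$}\label{Sec:Proj}

\begin{example}\label{Exa:Stereo}
Write the points of $\p^n$ as $(x:y:z)$, with $x\in\A^3$, $y\in\A^{n-3}$ and
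$z\in\A^1$. The inverse of stereographic projection is the birational map
$\varepsilon\colon\p^n\dasharrow Q_{n+1,1}$ given by
$$p=\frac{2zx}{|x|^2+|y|^2+z^2},\qquad
b=\frac{(2zy,\ |x|^2+|y|^2-z^2)}{|x|^2+|y|^2+z^2}.$$
It is defined over $\Q$ and is regular at every real point. It is equivariant for the
actions of the orthogonal group $\mathrm O(3)$ on $x$ and on $p$.
\end{example}

The map $\varepsilon$ contracts the real hyperplane $z=0$, so conjugation by it does not
preserve birational diffeomorphisms in general. It does preserve our involutions.

\begin{lem}\label{Lem:Lift}
If $\sigma$ is as in Example~$\ref{Exa:Involution}$, then
$\varepsilon^{-1}\sigma\varepsilon\in\Aut(\p^n(\R))$.
\end{lem}
\begin{proof}
For $\xi\in\p^n(\R)$, let $M(\xi)\in\mathrm O(3)$ be the reflection along
$c(\varepsilon(\xi))$. The map $M$ is regular, because $\varepsilon$ is regular and $P$
does not vanish on $\sS^n$. By equivariance, $\varepsilon^{-1}\sigma\varepsilon$ is the
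map
$$\xi=(x:y:z)\longmapsto(M(\xi)x:y:z).$$
It is regular at every real point and equal to its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmProj}$]
Choose $k_0$ and $N$ as in the proof of Theorem~\ref{ThmSphere}, now for maps defined on
$\p^n$, and apply Proposition~\ref{Prop:Main}. Composition with $\varepsilon$ or its
inverse does not enlarge fields of definition. Hence
$\varphi\mapsto\Phi(\varepsilon\varphi\varepsilon^{-1})$ is trivial on
$N_d(\p^n)\cup S$. It sends the involutions $\varepsilon^{-1}\sigma_j\varepsilon$ to the
generators of $F$, and these involutions lie in $\Aut(\p^n(\R))$ by
Lemma~\ref{Lem:Lift}.
\end{proof}

\section{Rational models of the torus $\sS^1\times\sS^1\times\sS^1$}\label{Sec:Torus}

In this section, varieties and maps are real. We use the following observation several
times. Let $U$ be a dense Zariski open subset of a smooth variety $X$. Then $U(\R)$ is
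dense in $X(\R)$, so $X(\R)=U(\R)$ whenever $U(\R)$ is compact.

\begin{example}\label{Exa:Torus}
Let $C$ be the curve $y^2=\delta(t)$ of Theorem~\ref{ThmTorus}. The function
$f=\delta/(1+t^2)^{g+1}$ is regular and positive on $\p^1(\R)$. Since $g$ is odd, we
have $\R(C)=\R(t)(\sqrt f)$. Let $V\subset\p^1$ be the complement of the zeros and poles
of $f$. Consider the smooth quadric bundle
$$U_C=\{x_0x_3=x_1^2-fx_2^2\}\subset\p^3\times V,$$
and let $X_C$ be a smooth projective compactification of it.

We have $X_C(\R)=U_C(\R)$. Replacing $x_2$ by $\sqrt f\,x_2$ identifies this manifold
with the product of $\p^1(\R)$ and a quadric of signature $(2,2)$. It is thus a
$3$-torus.

Let $\Sigma\subset U_C$ be the section $(1:0:0:0)$. Projection from $\Sigma$ identifies
the blow-up of $U_C$ along $\Sigma$ with the blow-up of $\p^2\times V$ along the curve
$$C_V=\{x_3=0,\ x_1^2=fx_2^2\},$$
which is an open subset of $C$. In particular, $X_C$ is rational over $\R$.
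\end{example}

Let $X$ be a smooth projective rational threefold. Its intermediate Jacobian $J(X)$ is a
principally polarised abelian variety over $\R$. Blowing up a closed point leaves it
unchanged, and blowing up a smooth curve $Z$ replaces it by $J(X)\times J(Z)$ \cite{BW}.
Over $\C$, it is a product of indecomposable principally polarised subvarieties in a
unique way \cite{CG}. Complex conjugation permutes these factors.

We also need the Torelli theorem over $\R$ \cite{Ser}: two geometrically connected real
curves of genus at least $2$ are isomorphic if their polarised Jacobians are isomorphic
over $\R$.

\begin{defn}
Consider the indecomposable factors of $J(X)_\C$ which are stable under conjugation and
isomorphic over $\R$ to the polarised Jacobian of a curve of genus at least $2$
\emph{having a real point}. We denote by $\mathcal R(X)$ the list of the isomorphism
classes of these curves, counted with multiplicity.
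\end{defn}

\begin{lem}\label{Lem:Invariant}
Let $X$ and $X'$ be smooth projective rational threefolds.
\begin{enumerate}
\item Suppose that $X'\to X$ is the blow-up of a smooth irreducible centre $Z$. If $Z$
is a curve of genus at least $2$ with a real point, then $\mathcal R(X')$ is obtained by
adding $Z$ to $\mathcal R(X)$. Otherwise $\mathcal R(X')=\mathcal R(X)$.
\item If $X$ and $X'$ are birationally diffeomorphic, then
$\mathcal R(X')=\mathcal R(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Points and curves whose components have genus at most $1$ add no factor of dimension
at least $2$. If $Z_\C$ is disconnected, conjugation exchanges the two new factors. If
$Z_\C$ is connected of genus at least $2$, the new factor $J(Z)$ is indecomposable. By
the Torelli theorem, it is counted exactly when $Z(\R)\ne\emptyset$.

(2) The map is an isomorphism on a Zariski open set $U$ containing all real points of
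both varieties. The weak factorisation theorem, which holds over $\R$ \cite{AKMW},
decomposes it into blow-ups and blow-downs of smooth projective varieties containing $U$,
with smooth centres disjoint from $U$. Since $U(\R)$ is compact, it is the real locus of
every intermediate variety. So no centre has a real point, and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmTorus}$]
Take $X_C$ as in Example~\ref{Exa:Torus}. By Lemma~\ref{Lem:Invariant}(2), the list
$\mathcal R(X_C)$ does not depend on the compactification. We may thus assume that the
closure of $\Sigma$ is smooth. It is then a rational curve.

Similarly, choose a smooth projective compactification $Y$ of $\p^2\times V$ in which
the closure of $C_V$ is smooth, hence isomorphic to $C$. The threefold $Y$ is
birationally diffeomorphic to $\p^2\times\p^1$, so $\mathcal R(Y)$ is empty.

By Example~\ref{Exa:Torus}, the blow-up of $X_C$ along the closure of $\Sigma$ is
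birationally diffeomorphic to the blow-up of $Y$ along $C$. Lemma~\ref{Lem:Invariant}
now gives
$$\mathcal R(X_C)=\{C\}.$$
Hence $C\cong C'$ whenever $X_C$ and $X_{C'}$ are birationally diffeomorphic.

Conversely, an isomorphism $C\cong C'$ commutes with the hyperelliptic involutions and
induces a real automorphism of $\p^1$. After applying it, we have $f'=h^2f$ for some
$h\in\R(t)$. The functions $f$ and $f'$ have no real zero or pole, so neither has $h$.
The substitution $x_2\mapsto hx_2$ is then a birational diffeomorphism from $X_{C'}$ to
$X_C$.
\end{proof}

\end{document}
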